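\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks[4]

\begin{document}

\title{Existence and Concentration of Fermionic Ground States with Coulomb Potential: A Short Proof in the $L^2$-Subcritical Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Chen and Guo on the $L^2$-subcritical fermionic nonlinear Schr\"odinger system with a Coulomb potential. Ground states are obtained for every attractive strength $\alpha>0$ by exchanging the contents of two balls along a minimizing sequence. Their uniform convergence and uniform exponential decay as $\alpha\to\infty$ follow from Hardy's inequality, used in $H^2$, and from Jensen's inequality. The proof also shows that the mass concentrates at a nucleus where the potential of the other nuclei is lowest.
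\end{abstract}

\section{Introduction}

A Slater determinant of $N$ spinless fermions is specified by $N$ orthonormal orbitals. When the particles attract one another locally and move in the field of $K\geq1$ fixed nuclei, the stationary orbitals solve the fermionic nonlinear Schr\"odinger (NLS) system
\begin{equation}\label{sys}
H_uu_i:=\big(-\Delta+V(x)-\alpha^{2p-2}|u|^{2p-2}\big)u_i=\mu_iu_i\ \ \text{in}\ \R^3,\qquad (u_i,u_j)_{L^2}=\delta_{ij}.
\end{equation}
Here $u=(u_1,\dots,u_N)\in H^1(\R^3,\R^N)$, the density is $|u|^2=\sum_iu_i^2$, and $\alpha>0$ measures the attraction. The exponent is $L^2$-subcritical, that is, $1<p<\frac53$, and
\[
V(x)=-\sum_{k=1}^K|x-y_k|^{-1}
\]
for distinct points $y_1,\dots,y_K\in\R^3$. See \cite{CG,GLN,Lewin} for the many-body background, and \cite{CGZ} for the critical exponent $p=\frac53$.

Let $G(u)=\big((u_i,u_j)_{L^2}\big)_{i,j}$ denote the Gram matrix of $u$. The variational problem associated with \eqref{sys} is
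\begin{equation}\label{J}
J_\alpha(N):=\inf_{G(u)=I}\E_\alpha(u),\qquad
\E_\alpha(u):=\int_{\R^3}\Big(|\nabla u|^2+V|u|^2-\frac{\alpha^{2p-2}}{p}|u|^{2p}\Big)dx .
\end{equation}

\begin{defn}(\emph{Ground states}).
A solution $u$ of \eqref{sys} is a ground state if its multipliers satisfy $\mu_1<\mu_2\le\dots\le\mu_N\le0$ and are the $N$ lowest eigenvalues of $H_u$, repeated according to multiplicity.
\end{defn}

The first result that we reprove is the existence theorem \cite[Theorem 1.1]{CG} of Chen and Guo.

\begin{thm}\label{th1}
Let $\alpha>0$, $N\ge1$ and $1<p<\frac53$. Then $J_\alpha(N)$ is attained at a ground state of \eqref{sys} with $\mu_N<0$.
\end{thm}

The proof in \cite{CG} works with density matrices of non-integer trace. It derives a strict binding inequality from the exponential decay of minimizers, and then performs two successive dichotomy arguments. We replace these steps by a single comparison. If a lump of mass escapes to infinity, we cut out a ball around it and exchange this ball with one at distance of order $L$ from the nuclei. The cuts cost $o(1/L)$, while the Coulomb energy drops by at least $c/L$. That a slowly decaying attraction can prevent escape is a familiar principle; compare \cite{ABCT}. We take from Lieb and Simon \cite{LS} the relaxed constraint $G(u)\le I$ and the use of infinitely many Coulomb bound states to recover $G(u)=I$. The linearization of the concave term is as in \cite{GLN,CG}.

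The limit $\alpha\to\infty$ is governed by the problem without nuclei,
\[
J^\infty(m):=\inf\big\{\E^\infty(w):\ w\in H^1(\R^3,\R^m),\ G(w)=I\big\},
\]
where
\[
\E^\infty(w):=\int_{\R^3}\Big(|\nabla w|^2-\frac1p|w|^{2p}\Big)dx.
\]
It is denoted by $J_1^\infty(m)$ in \cite{CG}. A dilation shows that $J^\infty(m)<0$ for $m\ge1$, and we set $J^\infty(0)=0$. Gontier, Lewin and Nazar \cite[Section 1.2]{GLN} proved that there is $p_c\in(1,\frac53]$ such that, for $1<p<p_c$ and all $N\ge2$,
\begin{equation}\label{bind}
J^\infty(N)<J^\infty(m)+J^\infty(N-m),\qquad m=1,\dots,N-1 .
\end{equation}
They use complex orbitals, which give the same infima (see Appendix A). This is the constant $p_c$ in the hypothesis of the main theorem \cite[Theorem 1.2]{CG}, which we now state.

\begin{thm}\label{th2}
Let $N\geq1$, $1<p<p_c$ and $\alpha_n\to\infty$. Let $u^n$ be a minimizer of $J_{\alpha_n}(N)$ that is a ground state of \eqref{sys}, let $z_n$ be any global maximum point of $|u^n|^2$, and set
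\begin{equation}\label{resc}
\eps_n:=\alpha_n^{\frac{-2(p-1)}{2-3(p-1)}},\qquad w^n(x):=\eps_n^{3/2}u^n(\eps_nx+z_n).
\end{equation}
Then there are a minimizer $w$ of $J^\infty(N)$, an index $k$ and constants $C,\theta>0$ such that, along a subsequence,
\begin{gather}
w^n\to w\ \ \text{strongly in}\ L^\infty(\R^3,\R^N)\ \text{and in}\ H^1(\R^3,\R^N),\label{conv}\\
|z_n-y_k|\le C\eps_n,\label{loc}\\
|w^n(x)|^2\le Ce^{-\theta|x|}\ \ \text{for all}\ x\in\R^3.\label{dec}
\end{gather}
In addition, the nucleus $y_k$ satisfies
\begin{equation}\label{sel}
\sum_{l\ne k}|y_k-y_l|^{-1}=\max_{1\le m\le K}\ \sum_{l\ne m}|y_m-y_l|^{-1}.
\end{equation}
\end{thm}

The last assertion is not in \cite{CG}, where the choice of $y_k$ is raised as a question. It settles that question whenever the maximum is attained at only one index.

The argument of \cite{CG} starts from two-sided energy estimates and quotes from \cite{Lewin,GLN} the compactness of minimizing sequences for $J^\infty(N)$. It reaches \eqref{conv} through De Giorgi--Nash--Moser estimates, a Green's function proof of \eqref{dec}, and local $W^{2,r}$ estimates. None of these is needed here. By Hardy's inequality, the rescaled Coulomb potential is an operator of norm $O(\eps_n)$ from $H^1$ to $L^2$, wherever its singularities lie. Hence $w^n$ is bounded in $H^2$. This bound excludes vanishing at the point $z_n$ itself, and it turns $L^2$ convergence into uniform convergence. The same estimate gives \eqref{dec} after conjugation by an exponential weight, in the manner of Combes and Thomas \cite{CT}. Comparing $u^n$ with its own translates then gives \eqref{loc} and \eqref{sel}.

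We also prove the required $L^2$ compactness directly from \eqref{bind}. The fact that \eqref{bind} implies compactness is due to Lewin \cite{Lewin}. Our proof writes a density matrix as an average of nested projections and applies Jensen's inequality. Concavity in the occupation numbers is used in \cite{GLN} and goes back to Lieb \cite{Lieb}; an average over projections also appears in \cite{CGLY}. Apart from \eqref{bind}, which fixes the range of $p$ in the statement, we quote only textbook results.

Section 2 contains the proof of Theorem \ref{th1}. Section 3 contains the proof of Theorem \ref{th2} and can be read independently. Appendix A compares real and complex orbitals.

\section{Existence of Minimizers for $J_\alpha(N)$}

Integrals without a domain are over $\R^3$, and $\|v\|_{H^2}:=\|(1-\Delta)v\|_2$. Throughout the paper we use the Sobolev embedding $H^1\subset L^6$ and the Hardy and Gagliardo--Nirenberg inequalities
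\begin{equation}\label{ineq}
\big\||x-a|^{-1}v\big\|_2\le2\|\nabla v\|_2\ \ (a\in\R^3),\qquad
\|v\|_{2p}^{2p}\le C\|v\|_2^{3-p}\|\nabla v\|_2^{3(p-1)} .
\end{equation}
We also use the tangent line inequality
\begin{equation}\label{tan}
t^p\ge s^p+ps^{p-1}(t-s)\quad(s,t\ge0),\quad\text{with equality only if } t=s.
\end{equation}

In this section $\alpha$ and $N$ are fixed, and we consider the relaxed problem
\[
I_\alpha:=\inf\big\{\E_\alpha(u):\ u\in H^1(\R^3,\R^N),\ G(u)\le I\big\}\le J_\alpha(N).
\]
The constraint means that $\|\sum_ic_iu_i\|_2\le|c|$ for all $c\in\R^N$. It is therefore preserved by weak limits, by multiplication by a function $\phi$ with $|\phi|\le1$, and by measure preserving changes of variables. Since $3(p-1)<2$, \eqref{ineq} shows that $I_\alpha$ is finite and that its minimizing sequences are bounded in $H^1$.

\begin{lem}\label{swap}
If $\{u^n\}$ is a minimizing sequence of $I_\alpha$ and $u^n\rightharpoonup u$ in $H^1$, then $u^n\to u$ in $L^{2p}$.
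\end{lem}

\begin{proof}
Lions' lemma \cite[Lemma 1.21]{Willem} states that a bounded sequence in $H^1(\R^3)$ tends to zero in $L^q$, $2<q<6$, if the supremum of its $L^2$ norms over all unit balls tends to zero. So if the claim fails, then along a subsequence $\int_{B_1(x_n)}|u^n-u|^2\ge c>0$ for some points $x_n$. By Rellich's theorem $|x_n|\to\infty$, and we may assume that
\[
u^n(\cdot+x_n)\rightharpoonup v\neq0\ \ \text{in}\ H^1.
\]

\emph{Step 1. Choice of two balls.} Put $F(\xi)=|\xi|^2+|\xi|^{2p}$ and
\[
\delta_L:=\int_{|x|>L-1}\big(F(u)+F(v)\big),
\]
so that $\delta_L\to0$ as $L\to\infty$. Fix $L>1+\max_k|y_k|$ and a point $b$ with $|b|=4L$. For $R\in[L,2L]$, the shell $S_R=\{x:||x|-R|<1\}$ and its translate $b+S_R$ lie in $\{|x|>L-1\}$. A given point belongs to $S_R$ only for $R$ in an interval of length $2$. Averaging over $[L,2L]$, we therefore find $R\in[L,2L]$ with
\begin{equation}\label{shell}
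\int_{b+S_R}F(u)+\int_{S_R}F(v)\le\frac{2\delta_L}{L}.
\end{equation}
On $B_{R+1}(b)$ we have $2L-1<|x|<6L+1$, and hence
\begin{equation}\label{Vb}
\frac K{7L}\le|V|\le\frac KL\ \ \text{in}\ B_{R+1}(b).
\end{equation}

\emph{Step 2. The exchange.} Let $n$ be so large that $B_{R+1}(b)$ and $B_{R+1}(x_n)$ are disjoint. Define
\[
\vartheta(x)=\frac\pi2\max\big\{0,\,1-||x|-R|\big\},\qquad \vartheta_n=\vartheta(\cdot-b)+\vartheta(\cdot-x_n).
\]
Let $T_n$ exchange $B_R(b)$ and $B_R(x_n)$ by translations and fix all other points. The function $u^n\cos\vartheta_n$ vanishes on the boundaries of these two balls. Consequently
\[
\tilde u^n:=(u^n\cos\vartheta_n)\circ T_n
\]
belongs to $H^1$, and $G(\tilde u^n)\le I$.

Composition with $T_n$ changes neither the kinetic term nor the nonlinear term. By the Cauchy--Schwarz inequality,
\[
|\nabla(u^n\cos\vartheta_n)|^2\le|\nabla u^n|^2+|\nabla\vartheta_n|^2|u^n|^2.
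\]
Thus these two terms together increase by at most $C\int_{(b+S_R)\cup(x_n+S_R)}F(u^n)$, with $C$ depending only on $\alpha$ and $p$.

For the Coulomb term, note that $\tilde u^n=u^n$ outside $B_{R+1}(b)\cup B_{R+1}(x_n)$, and that $\tilde u^n(x+b)=u^n(x+x_n)$ for $|x|<L-1$. Since $V\le0$ and $V\to0$ at infinity, \eqref{Vb} gives
\[
\int V\big(|\tilde u^n|^2-|u^n|^2\big)\le\frac KL\int_{B_{R+1}(b)}|u^n|^2-\frac K{7L}\int_{B_{L-1}(x_n)}|u^n|^2+o(1)
\]
as $n\to\infty$.

We now let $n\to\infty$ with $L$ fixed. Since $\E_\alpha(\tilde u^n)\ge I_\alpha=\lim\E_\alpha(u^n)$, Rellich's theorem and \eqref{shell} yield
\[
0\le\frac1L\Big((2C+K)\delta_L-\frac K7\int_{B_{L-1}(0)}|v|^2\Big).
\]
This is false for large $L$, because $v\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Take a minimizing sequence of $I_\alpha$ with a weak limit $u$ in $H^1$. The nonlinear term converges by Lemma \ref{swap}. The Coulomb term converges by Rellich's theorem, since $V\in L^2_{loc}$ tends to zero at infinity. Hence $u$ is a minimizer of $I_\alpha$.

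The potential of $H_u$ is nonpositive, and it is the sum of an $L^2$ function and a function of arbitrarily small $L^\infty$ norm. For such a potential the essential spectrum is $[0,\infty)$, and a lowest eigenvalue is simple \cite[Sections XIII.4 and XIII.12]{RS}. Moreover, $H_u\le-\Delta-|x-y_1|^{-1}$, and this hydrogen operator has infinitely many negative eigenvalues. By the min-max principle, $H_u$ has $N$ lowest eigenvalues $\mu_1<\mu_2\le\dots\le\mu_N<0$. Let $\varphi=(\varphi_1,\dots,\varphi_N)$ consist of corresponding real orthonormal eigenfunctions.

The constraint $G(u)\le I$ gives $\|u\|_2^2\le N$. It also gives $\sum_i(u_i,\varphi_j)^2\le1$ for each $j$, as one sees by taking $c_i=(u_i,\varphi_j)$. Since $H_u\ge\mu_N$ on the orthogonal complement of $\varphi_1,\dots,\varphi_N$, we obtain, in the sense of quadratic forms,
\begin{align*}
\sum_i(u_i,H_uu_i)&\ge\mu_N\|u\|_2^2+\sum_j(\mu_j-\mu_N)\sum_i(u_i,\varphi_j)^2\\
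&\ge\sum_j\mu_j=\sum_j(\varphi_j,H_u\varphi_j).
\end{align*}
It follows that
\[
0\le\E_\alpha(\varphi)-\E_\alpha(u)\le-\frac{\alpha^{2p-2}}p\int\Big(|\varphi|^{2p}-|u|^{2p}-p|u|^{2p-2}\big(|\varphi|^2-|u|^2\big)\Big).
\]
By \eqref{tan}, this forces $|\varphi|=|u|$ and $\E_\alpha(\varphi)=I_\alpha$. As $G(\varphi)=I$, the family $\varphi$ minimizes $J_\alpha(N)$. As $H_\varphi=H_u$, it is a ground state. \qed

\section{Limiting Behavior of Minimizers as $\alpha\to\infty$}

We adopt the hypotheses and notation of Theorem \ref{th2}. Recall that functions in $H^2(\R^3)$ are continuous, tend to zero at infinity, and satisfy
\begin{equation}\label{sup}
\|v\|_\infty\le C\|v\|_2^{1/4}\|v\|_{H^2}^{3/4}\le C\|v\|_{H^2}.
\end{equation}
Since $2<2(2p-1)<6$, the inequalities of Hardy and Sobolev applied to \eqref{sys} give $\Delta u^n\in L^2$. Thus $u^n\in H^2$, and in particular $z_n$ exists.

Let $\mu_i^n$ be the multipliers of $u^n$, and put
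\[
a_k^n:=\frac{y_k-z_n}{\eps_n},\qquad W_n(x):=\eps_n\sum_{k=1}^K|x-a_k^n|^{-1},\qquad\lambda_i^n:=\eps_n^2\mu_i^n .
\]
The scaling \eqref{resc} preserves orthonormality, and $\alpha_n^{2p-2}\eps_n^{5-3p}=1$. Therefore
\begin{gather}
\E^\infty(w^n)-\int W_n|w^n|^2=\eps_n^2J_{\alpha_n}(N)\le J^\infty(N),\label{en}\\
(-\Delta-\lambda_i^n)w_i^n=\big(W_n+|w^n|^{2p-2}\big)w_i^n,\label{eq}
\end{gather}
where the inequality in \eqref{en} holds because $V\le0$. By Hardy's inequality,
\begin{equation}\label{W}
\|W_nv\|_2\le2K\eps_n\|\nabla v\|_2\qquad\text{for all } v\in H^1(\R^3).
\end{equation}

We first bound the energy of a family that is not orthonormal. If $G(v)\le I$, let $t_1\ge\dots\ge t_N$ be the eigenvalues of $G(v)$, put $t_0=1$ and $t_{N+1}=0$, and define
\[
s_m(v):=t_m-t_{m+1}\ge0\quad(0\le m\le N),\qquad\text{so that}\quad\sum_{m=0}^Ns_m(v)=1 .
\]

\begin{lem}\label{mix}
If $v\in H^1(\R^3,\R^N)$ and $G(v)\le I$, then
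\[
\E^\infty(v)\ge\sum_{m=0}^Ns_m(v)J^\infty(m).
\]
The inequality is strict unless $s_m(v)=1$ for some $m$.
\end{lem}

\begin{proof}
A constant rotation of $\R^N$ leaves the energy unchanged and diagonalizes $G(v)$. So we may assume that $v_i=\sqrt{t_i}\,e_i$, where $e_1,\dots,e_N\in H^1$ are orthonormal in $L^2$. Let $e^{(m)}=(e_1,\dots,e_m)$ and $e^{(0)}=0$. Since $t_i=\sum_{m\ge i}s_m$, we have
\[
|\nabla v|^2=\sum_ms_m|\nabla e^{(m)}|^2,\qquad|v|^2=\sum_ms_m|e^{(m)}|^2 .
\]
Jensen's inequality for $t\mapsto t^p$ gives $\E^\infty(v)\ge\sum_ms_m\E^\infty(e^{(m)})\ge\sum_ms_mJ^\infty(m)$. The densities $|e^{(m)}|^2$ are pairwise distinct, since their integrals differ. So the first inequality is strict if two of the weights are positive.
\end{proof}

\begin{lem}\label{lconv}
The sequence $\{w^n\}$ is bounded in $H^2$, and $\E^\infty(w^n)\to J^\infty(N)$. Along a subsequence, \eqref{conv} holds for a minimizer $w\in H^2$ of $J^\infty(N)$.
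\end{lem}

\begin{proof}
\emph{Step 1. Bounds.} By \eqref{ineq}, \eqref{en} and \eqref{W}, the sequence $\{w^n\}$ is bounded in $H^1$. Hence $\int W_n|w^n|^2\to0$, and \eqref{en} gives $\E^\infty(w^n)\to J^\infty(N)$. Testing \eqref{eq} with $w_i^n$, we see that
\begin{equation}\label{lam}
\lambda_i^n=\int\Big(|\nabla w_i^n|^2-|w^n|^{2p-2}(w_i^n)^2\Big)+o(1)
\end{equation}
is bounded. By \eqref{eq}, \eqref{W} and Sobolev's inequality, $\Delta w^n$ is then bounded in $L^2$.

Along a subsequence, $w^n\rightharpoonup w$ in $H^2$, and hence pointwise by \eqref{sup}. Since $|w^n|$ is maximal at the origin,
\[
N|w^n(0)|^{2p-2}\ge\int|w^n|^{2p}\ge-p\,\E^\infty(w^n)\to p|J^\infty(N)|>0 .
\]
Thus $w\ne0$.

\emph{Step 2. No mass is lost.} Let $r^n=w^n-w$. Weak convergence gives
\[
G(r^n)\to I-G(w),\qquad\|\nabla w^n\|_2^2=\|\nabla w\|_2^2+\|\nabla r^n\|_2^2+o(1).
\]
In particular $G(w)\le I$, and we write $s_m=s_m(w)$.

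The Brezis--Lieb lemma \cite{BL} states that $\|f_n\|_q^q=\|f\|_q^q+\|f_n-f\|_q^q+o(1)$ if $\{f_n\}$ is bounded in $L^q$, $1\le q<\infty$, and $f_n\to f$ almost everywhere. We apply it with $f_n=|w^n|$ and $q=2p$. Since $\big||w^n|-|w|\big|\le|r^n|$, we obtain
\[
J^\infty(N)\ge\E^\infty(w)+\liminf_{n\to\infty}\E^\infty(r^n).
\]

Choose numbers $\sigma_n\to1$ with $G(\sigma_nr^n)\le I$. The eigenvalues of this matrix tend to those of $I-G(w)$, so $s_m(\sigma_nr^n)\to s_{N-m}$. Also $\E^\infty(r^n)=\E^\infty(\sigma_nr^n)+o(1)$. Lemma \ref{mix}, applied to $\sigma_nr^n$ and to $w$, and \eqref{bind} now give
\begin{align*}
J^\infty(N)&\ge\E^\infty(w)+\sum_{m=0}^Ns_mJ^\infty(N-m)\\
&\ge\sum_{m=0}^Ns_m\big(J^\infty(m)+J^\infty(N-m)\big)\ \ge\ J^\infty(N).
\end{align*}
Equality holds throughout. By Lemma \ref{mix}, $s_m=1$ for some $m$, and by \eqref{bind}, $m=0$ or $m=N$. The case $m=0$ means $w=0$, which was excluded in Step 1. Hence $m=N$, so that $G(w)=I$ and $\E^\infty(w)=J^\infty(N)$.

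Finally, $G(r^n)\to0$, that is, $r^n\to0$ in $L^2$. As $\{r^n\}$ is bounded in $H^2$, we conclude from \eqref{sup} and $\|\nabla r^n\|_2^2\le\|r^n\|_2\|\Delta r^n\|_2$ that \eqref{conv} holds.
\end{proof}

From now on we work along this subsequence.

\begin{lem}\label{ldec}
There are $C,\theta>0$ such that $|w^n(x)|\le Ce^{-\theta|x|}$ in $\R^3$ for all large $n$.
\end{lem}

\begin{proof}
We first bound the multipliers away from zero, by the deletion argument used in \cite{GLN,CG}. Removing the $i$th component of $w^n$ leaves an orthonormal family of $N-1$ functions. By \eqref{tan} and \eqref{lam}, its energy is at most $\E^\infty(w^n)-\lambda_i^n+o(1)$. Therefore
\[
\limsup_{n\to\infty}\lambda_i^n\le J^\infty(N)-J^\infty(N-1)\le J^\infty(1)<0,
\]
where \eqref{bind} is used if $N\geq2$. By Plancherel's theorem there is $A\ge1$ such that, for all $i$ and all large $n$,
\begin{equation}\label{res}
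\|v\|_{H^2}\le A\|(-\Delta-\lambda_i^n)v\|_2\qquad\text{for all } v\in H^2(\R^3).
\end{equation}

Set $\theta=1/(12A)$. By Lemma \ref{lconv} there is $R>0$ such that, for large $n$, we have $|w^n|^{2p-2}\le\theta$ outside $B_R(0)$ and $2K\eps_n\le\theta$. For a unit vector $\omega$ and $0<\tau\le1$, consider the bounded weight
\[
f(x)=\frac\theta\tau\tanh(\tau\,\omega\cdot x),\qquad|f|\le\theta|x|,\quad|\nabla f|\le\theta,\quad|\Delta f|\le\theta .
\]
By \eqref{eq}, the function $v=e^fw_i^n\in H^2$ solves
\[
(-\Delta-\lambda_i^n)v=W_nv+|w^n|^{2p-2}v-2\nabla f\cdot\nabla v+\big(|\nabla f|^2-\Delta f\big)v .
\]
The $L^2$ norms of the four terms on the right are at most
\[
\theta\|v\|_{H^2},\qquad\theta\|v\|_{H^2}+\|w^n\|_\infty^{2p-2}e^{\theta R},\qquad2\theta\|v\|_{H^2},\qquad2\theta\|v\|_{H^2},
\]
respectively. So \eqref{res} gives $\|v\|_{H^2}\le\frac12\|v\|_{H^2}+C$, where $C$ does not depend on $n$, $\omega$ or $\tau$. By \eqref{sup}, $e^{f(x)}|w_i^n(x)|\le C'$ with the same uniformity. For $x\neq0$, take $\omega=x/|x|$ and let $\tau\to0$. The case $x=0$ follows by continuity.
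\end{proof}

\noindent\textbf{Proof of Theorem \ref{th2}.} Lemmas \ref{lconv} and \ref{ldec} give \eqref{conv} and \eqref{dec}. It remains to locate $z_n$. A translation changes only the Coulomb term of the energy, so the minimality of $u^n$ implies
\begin{equation}\label{tr}
\int|V(x-\xi)|\,|u^n|^2dx\le\int|V(x)|\,|u^n|^2dx\qquad\text{for all }\xi\in\R^3.
\end{equation}
For $\xi=z_n-y_1$ we have $|V(x-\xi)|\ge|x-z_n|^{-1}$. After rescaling, \eqref{tr} gives
\[
\int\frac{|w^n|^2}{|x|}\,dx\le\sum_{k=1}^K\int\frac{|w^n|^2}{|x-a_k^n|}\,dx\le C\sum_{k=1}^K\frac1{|a_k^n|}.
\]
The last step uses \eqref{dec} and Newton's theorem: the mean of $|x-a|^{-1}$ over any sphere centered at the origin is at most $|a|^{-1}$. By Fatou's lemma, the left side is bounded away from zero. Hence $\min_k|a_k^n|$ is bounded, and \eqref{loc} holds for a fixed $k$ along a further subsequence.

We finally prove \eqref{sel}. By \eqref{loc} and \eqref{dec}, the density $|u^n|^2$, which has mass $N$, tends to zero in $L^1\cap L^\infty$ outside every neighborhood of $y_k$. Thus
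\[
\int\frac{|u^n|^2}{|x-b|}\,dx\to\frac N{|y_k-b|}\qquad\text{for every } b\ne y_k .
\]
Take $\xi=y_k-y_m$ in \eqref{tr}. The term $\int|x-y_k|^{-1}|u^n|^2dx$ occurs on both sides and cancels. Letting $n\to\infty$ in the remaining terms, we get
\[
\sum_{l\ne m}|y_m-y_l|^{-1}\le\sum_{l\ne k}|y_k-y_l|^{-1}
\]
for every $m$, which is \eqref{sel}. \qed

\begin{rem}
The proof uses the equations \eqref{sys}, but not the fact that the $\mu_i^n$ are the lowest eigenvalues. Any minimizer of $J_\alpha(N)$ solves \eqref{sys} after a rotation of $\R^N$ that diagonalizes its symmetric matrix of Lagrange multipliers. Since $O(N)$ is compact, Theorem \ref{th2} holds for arbitrary minimizers $u^n$.
\end{rem}

\appendix
\section{Appendix}

We check that $J^\infty(m)$ does not change if complex orbitals are allowed, so that \eqref{bind} is the statement proved in \cite{GLN}. Let $u=(u_1,\dots,u_m)$ be a complex orthonormal family in $H^1$. Let $X$ be the real span of the real and imaginary parts of the $u_i$, so that $m\le\dim X\le2m$. In a real orthonormal basis of $X$, the form
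\[
q(f)=\int\big(|\nabla f|^2-|u|^{2p-2}|f|^2\big)
\]
on the complexification of $X$ has a real symmetric matrix. Let $\varphi_1,\dots,\varphi_m\in X$ be orthonormal eigenvectors for its $m$ lowest eigenvalues. The variational principle for sums of eigenvalues gives $\sum_iq(\varphi_i)\le\sum_iq(u_i)$. By \eqref{tan},
\[
\E^\infty(\varphi)\le\E^\infty(u)+\sum_iq(\varphi_i)-\sum_iq(u_i)\le\E^\infty(u).
\]
Hence the real and complex infima coincide.

\end{document}
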